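\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{The Newton polygon does not determine\\ the canonical Betti diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Castryck and Cools showed that the graded Betti numbers of a canonical
tetragonal curve on a toric surface can be read from its Newton polygon. Together
with Demeyer and Lemmens, they later asked whether the polygon determines these
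numbers in every gonality. We show that it does not. For a large class of polygons,
the Betti numbers jump when three boundary points of the curve satisfy a
multiplicative relation. This happens in genus $40$ and in every gonality
$\gamma \geq 10$, and a single polygon can carry arbitrarily many Betti diagrams.
\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $0$. For a
two-dimensional lattice polygon $\Delta$, write $\Tor(\Delta)$ for its toric
surface, $i(\Delta)$ for the number of its interior lattice points, and
$\Delta^{(1)}$ for their convex hull. A Laurent polynomial
$f \in k[x^{\pm1},y^{\pm1}]$ supported on $\Delta$ is
\emph{$\Delta$-non-degenerate} if, for each face $\tau$ of $\Delta$ (including
$\Delta$), the part $f_\tau$ of $f$ supported on $\tau$ has no zero in $(k^*)^2$ in
common with both of its partial derivatives. This is a dense open condition. Such
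an $f$ defines a smooth curve $C_f \subset \Tor(\Delta)$ of genus $g=i(\Delta)$.
When $\Delta^{(1)}$ is two-dimensional, $C_f$ is not hyperelliptic, and the Betti
diagram of its canonical model amounts to the list of numbers
\[ a_p(f) = \dim K_{p,1}(C_f,\omega_{C_f}), \qquad 1 \leq p \leq g-3 . \]

Much of this diagram is known to depend on $\Delta$ alone.
\begin{itemize}
\item If $C_f$ is tetragonal, the diagram is determined by Schreyer's invariants
$b_1,b_2$ \cite{Schreyer}, which Castryck and Cools expressed as lattice point
counts \cite[Thm.\,1]{CC}. They expected the diagram to be combinatorial far beyond
this case. For a partial extension of their formula to higher gonality, see
\cite{CCintr}.
\item Castryck, Cools, Demeyer and Lemmens proved that the whole diagram is
independent of $f$ if $\Tor(\Delta^{(1)})$ is Gorenstein weak Fano, or if
$\Delta^{(1)}$ has at least $g/2+1$ boundary lattice points \cite[Thm.\,1.2]{CCDL}.
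\item The gonality and the Clifford index depend only on $\Delta$
\cite{CCpencils,Kawaguchi}. Geiger and Kretschmer recently proved Green's conjecture
for smooth curves on anticanonical rational surfaces \cite{GK}. So $\Delta$ always
determines \emph{which} entries of the diagram are non-zero.
\end{itemize}
The general case was left open in \cite[\S1]{CCDL}.

\begin{question}[constancy] \label{question}
Is the canonical Betti diagram of $C_f$ always determined by $\Delta$?
\end{question}

\noindent We show that the answer is no. Consider the triangles
\[ \Sigma = \conv\{(0,0),(1,0),(0,1)\}, \qquad
   \Theta = \conv\{(0,-1),(4,0),(-1,4)\}. \]
Up to translation, $\Theta$ is the Newton polygon of the plane sextic $x^5y+y^5+x$.
Its edges have lattice length one and inner normals
\[ u_1=(5,1), \qquad u_2=(-1,4), \qquad u_3=(-4,-5). \]
Suppose that $\Delta$ has edges $\tau_1,\tau_2,\tau_3$ with these inner normals, each
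of lattice length at least two. Equivalently, $\Delta = 2\Theta+P$ for a lattice
polygon $P$, which may be a point or a segment. Up to a monomial factor, $f_{\tau_i}$
is a polynomial $F_i(\chi_i)$ with $F_i(0) \neq 0$, where
\[ \chi_1 = xy^{-5}, \qquad \chi_2 = x^4y, \qquad \chi_3 = x^{-5}y^4 . \]
Call $f$ \emph{resonant} if there are roots $\zeta_i$ of $F_i$ with
$\zeta_1\zeta_2\zeta_3=-1$. This is a single condition on the coefficients of $f$.

\begin{theorem} \label{main}
Let $\Delta = 2\Theta+P$ for any lattice polygon $P$. Then resonant
$\Delta$-non-degenerate Laurent polynomials exist. If $f$ is one of them and
$f_{\mathrm{gen}}$ is a general Laurent polynomial supported on $\Delta$, then
$a_p(f) > a_p(f_{\mathrm{gen}})$ whenever
\begin{equation} \label{range}
 i(\Theta+P)+6-i(2\Sigma+P) \ \leq \ p \ \leq \ i(\Theta+P)+6 .
\end{equation}
\end{theorem}

\begin{example}
For general $\kappa \in k$ the polynomial
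\[ f = x^2+x^{10}y^2+y^{10}-x^6y-x^5y^6-xy^5+\kappa\, x^4y^4 \]
is non-degenerate with respect to a translate of $2\Theta$, and defines a curve of
genus $40$. It is resonant, because each $F_i$ equals $1-T+T^2$, whose roots satisfy
$\zeta^3=-1$. Here \eqref{range} reads $p=16$. By Theorem~\ref{precise} below,
$a_{16}$ already drops when the coefficient of $x^6y$ is replaced by a general
scalar.
\end{example}

\noindent The failure of constancy is widespread, and it can affect nearly the whole
diagram.

\begin{corollary} \label{cor}
\begin{itemize}
\item[(a)] For every $\gamma \geq 10$ there are polygons $\Delta$ of arbitrarily large
genus for which the $\Delta$-non-degenerate curves have gonality $\gamma$ and do not
all have the same Betti diagram.
\item[(b)] Let $\Delta=d\Theta$ with $d \geq 3$, so that $g=(21d^2-3d+2)/2$. Then each
$a_p$ with $9d-2 \leq p \leq g-9d+1$ takes at least $d$ values on the set of
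$\Delta$-non-degenerate polynomials.
\item[(c)] Among the two-dimensional lattice polygons in $[0,m]^2$, the proportion for
which constancy fails tends to $1$ as $m \to \infty$ along a set of integers of
density one.
\end{itemize}
\end{corollary}

Our starting point is an exact sequence from \cite{CCDL}, which expresses $a_p(f)$
through the kernel of a map $\mu_f$ that is linear in $f$. For resonant $f$ we exhibit
an element of the kernel and a functional on the cokernel that obstructs its
deformation. Both are built from products of elementary Koszul cycles, in the manner
of Green and Lazarsfeld \cite[App.]{Green}, and the obstruction is a global residue
as in \cite{CCD,GH}. The main new step, in Section~\ref{sec_line}, is that contracting
a Koszul cycle along a line forces its coefficients to vanish there to order four.
Contraction itself is a familiar tool, from the projection of syzygies \cite{AN} and
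the secant constructions of \cite{EL}. The word `resonant' is borrowed from Eisenbud
and Schreyer \cite{ES}, who found that multiplicative relations produce extra syzygies
on degenerate K3 surfaces.

\begin{remark}
Our results leave Question~\ref{question} open in gonalities $5$ to $9$, and we do
not compute the size of the jump.
\end{remark}

\section{Koszul cycles and their traces} \label{sec_koszul}

Assume that $\Delta^{(1)}$ is two-dimensional, and let $X$ be the minimal toric
resolution of $\Tor(\Delta)$. Let $D=\sum_u D_u$ be its toric boundary, with $u$
ranging over the primitive ray generators. Then $K=-D$ is the divisor of
$\Omega = dx \wedge dy/(xy)$. For a torus-invariant divisor $M$ we regard $H^0(M)$ as
the space of Laurent polynomials $\varphi$ with $\Div \varphi+M \geq 0$. In
particular $H^0(M) \subset H^0(M')$ when $M \leq M'$.

If the fan of $X$ refines the normal fan of a lattice polygon $Q$, we also write $Q$
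for the divisor $-\sum_u (\min_Q \langle u,\cdot\rangle) D_u$. Its sections are the
Laurent polynomials supported on $Q$, and Minkowski sums correspond to sums of
divisors. We freely use the following facts \cite[Ch.\,6, \S9.2]{CLS}. Each such $Q$
is nef. A nef divisor is base point free and has $H^1=0$. If $Q$ is two-dimensional,
then $H^1(K+Q)=0$ and $\dim H^0(K+Q)=i(Q)$.

Put $L=K+\Delta$ and $V=H^0(L)$, so that $\dim V=g$. By \cite[Lem.\,2.1]{CCDL}, $L$ is
base point free and is the divisor of the polygon $\Delta^{(1)}$.

For a finite-dimensional subspace $N \subset k(x,y)$, let $\partial$ be the
$k(x,y)$-linear antiderivation of $\ext N \otimes k(x,y)$ that sends $v \otimes 1$ to
$1 \otimes v$. The second tensor factors of an element are called its
\emph{coefficients}. Write
\[ Z_j(N,M) = \{\, \alpha \in \ext^j N \otimes H^0(M) \mid \partial\alpha=0 \,\}. \]
For a subspace $B \subset N$ we let $[B]$ be a generator of $\ext^{\dim B}B$. Then
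$\partial[B]$ is a cycle with coefficients in $B$. Multiplication by
$h \in H^0(\Delta)$ defines a map
\[ \mu_h : Z_{p-1}(V,K+L) \longrightarrow
   Z_{p-1}(V,2L) \,/\, \partial(\ext^p V \otimes V). \]

\begin{lemma}[{\cite[\S2]{CCDL}}] \label{lem_mu}
If $f$ is $\Delta$-non-degenerate, then
\[ a_p(f)=\dim K_{p,1}(X,L)+\dim\ker\mu_f . \]
\end{lemma}

\noindent Indeed, the canonical ring of $C_f$ is the cokernel of the injection
\[ f : \bigoplus_{q \geq 0} H^0(K+(q-1)L) \longrightarrow \bigoplus_{q \geq 0} H^0(qL), \]
and the lemma comes from the long exact sequence in Koszul cohomology, using
$H^0(K)=0$. In particular, a general $f$ has the smallest possible $a_p$. Note also
that
\begin{equation} \label{interior}
 \mu_v=0 \quad \text{for } v \in V,
\end{equation}
because $v\alpha=\partial(v\wedge\alpha)$ for every cycle $\alpha$.

\begin{lemma} \label{lem_jump}
Let $f$ be $\Delta$-non-degenerate and let $h \in H^0(\Delta)$. Suppose that some
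$\alpha \in \ker\mu_f$ has $\mu_h(\alpha) \notin \operatorname{im}\mu_f$. Then for all
but finitely many $\epsilon \in k$, the polynomial $f+\epsilon h$ is
$\Delta$-non-degenerate and $a_p(f+\epsilon h)<a_p(f)$.
\end{lemma}

\begin{proof}
Choose $\alpha_1,\dots,\alpha_r$ whose images form a basis of
$\operatorname{im}\mu_f$. The $r+1$ vectors $\mu_{f+\epsilon h}(\alpha_j)$ and
$\mu_h(\alpha)$ are independent for $\epsilon=0$, hence for almost all $\epsilon$.
Since $\epsilon\mu_h(\alpha)=\mu_{f+\epsilon h}(\alpha)$, the rank of
$\mu_{f+\epsilon h}$ exceeds $r$ for almost all $\epsilon$. Now use
Lemma~\ref{lem_mu} and the openness of non-degeneracy.
\end{proof}

To detect non-zero classes we use a \v{C}ech version of the trace map underlying
Green's duality theorem \cite{Green}. Let $M$ be a base point free torus-invariant
divisor, put $N=H^0(M)$ and $e=\dim N$, and fix $[N]$. For $0 \neq v \in N$ let
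$X^M_v$ be the complement of the support of $\Div v+M$. These open sets cover $X$. For
$\Phi \in \ext^{e-j}N \otimes k(x,y)$ define $\Phi(v_1,\dots,v_j) \in k(x,y)$ and a
rational $2$-form $c_\Phi(v_1,\dots,v_j)$ by
\[ v_1 \wedge \dots \wedge v_j \wedge \Phi = \Phi(v_1,\dots,v_j)\,[N], \qquad
   c_\Phi(v_1,\dots,v_j)=\frac{\Phi(v_1,\dots,v_j)}{v_1\cdots v_j}\,\Omega . \]
If the coefficients of $\Phi$ lie in $H^0(K+jM)$, this form is regular on
$X^M_{v_1} \cap \dots \cap X^M_{v_j}$. So $c_\Phi$ is an alternating \v{C}ech
$(j-1)$-cochain with values in $\omega_X$. Applying $\partial$ to the identity
$v_0 \wedge \dots \wedge v_j \wedge \Phi=0$ shows that the coboundary of $c_\Phi$ is
$\pm c_{\partial\Phi}$. Taking the class of $c_\Phi$ therefore gives a linear map
\[ \tr_N : Z_{e-3}(N,K+3M) \longrightarrow H^2(X,\omega_X) \cong k, \]
and this map satisfies
\begin{equation} \label{trbd}
 \tr_N(\partial\Psi)=0 \quad \text{for all } \Psi \in \ext^{e-2}N \otimes H^0(K+2M).
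\end{equation}

\section{Contracting along a line} \label{sec_line}

From now on $\Delta=2\Theta+P$. We put $A=\Theta+P$, so that $L=K+\Theta+A$. The
triangle $3\Sigma$ lies in the interior of $\Theta$, and one checks that
\begin{equation} \label{tight}
 \min_{3\Sigma}\langle u,\cdot\rangle=\min_\Theta\langle u,\cdot\rangle+1
 \quad \text{for } u \in \{u_1,u_2,u_3,(1,0),(0,1),(-1,-1)\}.
\end{equation}
Hence $\Delta^{(1)}$ contains $3\Sigma+A$, and it has edges of lattice length at least
three with inner normals $(1,0)$, $(0,1)$, $(-1,-1)$. So there is a toric birational
morphism $X \to \mathbb{P}^2$, and $\Sigma$ is the pull-back of a line. Moreover
$L-j\Sigma$ is nef for $0 \leq j \leq 3$, because it has non-negative degree on each
$D_u$. As divisors on $X$ we have
\begin{equation} \label{adjoint}
 3\Sigma \leq K+\Theta .
\end{equation}

Let $t=1+x+y$ and $E=\Div t+\Sigma$. The line $t=0$ avoids the torus-fixed points of
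$\mathbb{P}^2$, so $E \cong \mathbb{P}^1$. We have $\Sigma\cdot E=1$, $K \cdot E=-3$
and $\Theta\cdot E=6$. Put
\[ n=L\cdot E=9+P\cdot E, \qquad L'=L-\Sigma, \qquad V'=H^0(L'). \]
Since $H^1(L')=0$, we can fix a decomposition $V=W\oplus tV'$ in which $W$ restricts
isomorphically onto $H^0(E,L)$. Thus $\dim W=n+1$.

Let $t_*:\ext V'\otimes k(x,y) \to \ext V\otimes k(x,y)$ be the map that multiplies
each wedge factor by $t$ and leaves the coefficients alone. Then
$\partial t_*=t\,t_*\partial$. We normalize so that $[V]=[W]\wedge t_*[V']$. For
$\alpha \in \ext V\otimes k(x,y)$, let $\alpha_j$ be its component of
\emph{$W$-degree} $j$, that is, its component in
$\ext^jW\otimes\ext(tV')\otimes k(x,y)$.

\begin{lemma} \label{lem_div}
Let $\alpha \in Z_{p-1}(V,K+L)$. Then the coefficients of $\alpha_j$ vanish along $E$
to order at least $j-n+3$. Consequently
\[ \alpha_{n+1}=t^4\,[W]\wedge t_*\alpha^\flat \]
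for a unique $\alpha^\flat \in Z_{p-n-2}(V',K+L-4\Sigma)$.
\end{lemma}

\begin{proof}
Write $\partial=\partial_W+\partial'$, where the antiderivation $\partial_W$ kills
$tV'$ and the antiderivation $\partial'$ kills $W$. The cycle condition reads
$\partial_W\alpha_j=-\partial'\alpha_{j-1}$ for all $j$. Let $\ord$ denote the least
order of vanishing along $E$ of the coefficients. Then $\partial'$ raises $\ord$ by at
least one.

We claim that $\ord\partial_W\alpha_j=\ord\alpha_j$ for $j \geq n-2$. Suppose not.
Divide $\alpha_j$ by $t^{\ord\alpha_j}$, restrict its coefficients to $E$, and expand
in a basis of $\ext(tV')$. Since $(K+L)\cdot E=n-3$, this yields a non-zero Koszul
cycle in $\ext^jH^0(E,L)\otimes N$, where $N \subset k(E)$ has dimension at most
$n-2 \leq j$. This contradicts Green's vanishing theorem \cite{Green}, whose proof we
recall. Such a cycle is a rational function $F(q_1,\dots,q_j;q)$ on $E^{j+1}$ that
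lies in $N$ as a function of $q$ and vanishes at $q=q_1,\dots,q_j$. But no non-zero
element of $N$ vanishes at $j$ general points.

Therefore $\ord\alpha_j \geq \ord\alpha_{j-1}+1$ for $j \geq n-2$, which gives the
first assertion and defines $\alpha^\flat$. Finally
$\partial'\alpha_{n+1}=-\partial_W\alpha_{n+2}=0$, so $\alpha^\flat$ is a cycle.
\end{proof}

\begin{lemma} \label{lem_red}
For all $\alpha \in Z_{p-1}(V,K+L)$, $\beta \in Z_{g-p-2}(V',K+L)$ and
$h \in H^0(\Delta)$ we have
\[ \tr_V(h\,\alpha\wedge t_*\beta)=\pm\tr_{V'}(t\,h\,\alpha^\flat\wedge\beta). \]
\end{lemma}

\begin{proof}
Put $\Phi=h\alpha\wedge t_*\beta$ and $\Phi'=th\alpha^\flat\wedge\beta$. These are
cycles of degrees $\dim V-3$ and $\dim V'-3$, with coefficients in $H^0(K+3L)$ and
$H^0(K+3L')$ respectively. So both traces are defined.

Enlarge the cover $(X^L_v)_v$ as follows. If $v=tv'$ with $v' \in V'$, put
$X^+_v=X^{L'}_{v'}$, so that $X^L_v=X^+_v\setminus E$. Otherwise put $X^+_v=X^L_v$.
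Suppose that exactly $r$ of $v_1,v_2,v_3$ lie in $tV'$. Then $v_1\wedge v_2\wedge v_3$
has no components of $W$-degree above $3-r$. So only the components
$\Phi_j=h\alpha_j\wedge t_*\beta$ with $j \geq n-2+r$ contribute to
$\Phi(v_1,v_2,v_3)$. By Lemma~\ref{lem_div} they vanish along $E$ to order greater
than $r$. Hence $c_\Phi(v_1,v_2,v_3)$ has no pole along $E$, and $c_\Phi$ is a cocycle
for the enlarged cover.

Its class can thus be computed on the subcover $(X^{L'}_{v'})_{v'}$. There only
$\Phi_{n+1}=t^3[W]\wedge t_*\Phi'$ contributes, and we get
$c_\Phi(tv_1',tv_2',tv_3')=\pm c_{\Phi'}(v_1',v_2',v_3')$, with a sign depending only
on $n$.
\end{proof}

\section{Extra syzygies of resonant curves} \label{sec_res}

We first rephrase resonance. Let $\theta=c_1y^{-1}+c_2x^4+c_3x^{-1}y^4$ with
$c_1c_2c_3 \neq 0$. We call such a section of $\Theta$ a \emph{trinomial}. Its zero
divisor $C_\theta$ meets $D$ transversally in exactly three points
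$z_i \in D_{u_i}$, at which $\chi_1,\chi_2,\chi_3$ respectively take the values
\[ -c_3/c_1, \qquad -c_1/c_2, \qquad -c_2/c_3 . \]
Every triple with product $-1$ arises in this way. So a $\Delta$-non-degenerate $f$ is
resonant if and only if, for some trinomial $\theta$, the section $f|_D$ is $\theta|_D$
times a section of $A|_D$. Since $H^1(K+A)=0$, this means that
\begin{equation} \label{factor}
 f=\theta w+v, \qquad w \in H^0(A), \quad v \in V .
\end{equation}
By non-degeneracy the $F_i$ have simple roots. Hence the zero divisor $C_w$ of $w$
avoids $z_1,z_2,z_3$. We prove the following sharper form of Theorem~\ref{main}.

\begin{theorem} \label{precise}
Let $f$ be $\Delta$-non-degenerate and of the form \eqref{factor}, and let $p$ satisfy
\eqref{range}. If the section $h \in H^0(\Delta)$ vanishes at exactly two of the
points $z_1,z_2,z_3$, then $a_p(f+\epsilon h)<a_p(f)$ for all but finitely many
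$\epsilon \in k$.
\end{theorem}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem_jump}. By \eqref{interior} we have
$\mu_f=\mu_{\theta w}$.

\medskip\noindent\emph{Step 1: a decomposition of $V'$.} Put
\[ S=H^0(K+A-\Sigma), \qquad T=H^0(K+A+2\Sigma), \qquad B_3=tw\,H^0(\Sigma). \]
We have $\theta S \subset V'$, and \eqref{adjoint} gives $B_3 \subset V'$ and
$T \subset H^0(K+L') \subset V'$.

Let $Z=z_1+z_2+z_3$, a Cartier divisor on $C_\theta$. The morphism
$X \to \mathbb{P}^2$ sends $z_1,z_2,z_3$ to the three coordinate points. Neither $w$
nor $t$ vanishes at any $z_i$, and by \eqref{tight} the inequality \eqref{adjoint} is
an equality near each $z_i$. Therefore $B_3$ restricts isomorphically onto
$H^0(Z,L')$. Again by \eqref{tight}, the divisor $K+A+2\Sigma=L'-(\Theta-3\Sigma)$
restricts to $L'|_{C_\theta}-Z$. Since $H^1(K+2\Sigma+P)=0$, the restriction map
\[ T \longrightarrow H^0(C_\theta,\,L'|_{C_\theta}-Z) \]
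is surjective, with kernel $\theta H^0(K+2\Sigma+P)$. The elements of $V'$ that vanish
on $C_\theta$ form the space $\theta S$. It follows that
\[ V'=(\theta S+T)\oplus B_3, \qquad \dim(\theta S\cap T)=i(2\Sigma+P). \]

Both $K+A$ and $3\Sigma+P$ have degree $n-6$ on $E$. We have
$H^0(3\Sigma+P) \subset H^0(K+A)$ and $H^1(2\Sigma+P)=0$, so
\[ H^0(K+A)=S_E\oplus tS \]
for a subspace $S_E$ that restricts isomorphically onto $H^0(E,K+A)$. Thus
$\dim S_E=n-5$ and $\dim S=i(A)-n+5$, and \eqref{range} says precisely that
\[ \dim S-\dim(\theta S\cap T) \ \leq \ p-n-1 \ \leq \ \dim S . \]
By distributing a basis of $\theta S\cap T$ between the two spaces, we can choose
$B_1 \subset \theta S$ and $B_2 \subset T$ with
\begin{equation} \label{three}
 V'=B_1\oplus B_2\oplus B_3, \qquad \dim B_1=p-n-1 .
\end{equation}
Here $B_1 \neq 0$, because $S \supset H^0(2\Sigma+P)$ has dimension greater than
$i(2\Sigma+P)$. Also $B_2 \neq 0$, because $T$ contains monomials and $\theta S$ does
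not.

\medskip\noindent\emph{Step 2: an element of the kernel.} The curve $C_\theta$ does not
contain $E$, because $E$ meets $D$ outside $Z$. Choose an affine coordinate $\sigma$ on
$E$ whose pole is not on $C_\theta$, and use it to view sections of line bundles on $E$
as polynomials. Then $\theta|_E$ has degree exactly $6$. Since $H^1(L-2\Sigma)=0$, there
are $v_1,v_2,v_3 \in V'$ that restrict to $1,\sigma^2,\sigma^4$. Division with remainder
gives
\begin{equation} \label{online}
 H^0(E,L)=\theta H^0(E,K+A)\oplus\bigoplus_{j=1}^3 v_jH^0(E,\Sigma).
\end{equation}
Define
\[ \alpha=\frac{\partial[\theta S_E\oplus tB_1]}{\theta}\wedge\eta, \qquad
   \eta=\bigwedge_{j=1}^3\frac{\partial[v_jH^0(\Sigma)]}{v_j}. \]
All bracketed spaces lie in $V$. The first factor of $\alpha$ is a cycle of degree $p-7$
with coefficients in $H^0(K+A)$, and $\eta \in Z_6(V,3\Sigma)$. So
$\alpha \in Z_{p-1}(V,K+L)$ by \eqref{adjoint}. Moreover
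\[ \theta w\,\alpha=\partial\big([\theta S_E\oplus tB_1]\wedge w\eta\big), \]
and $w\eta$ has coefficients in $H^0(A+3\Sigma) \subset V$. Hence $\mu_f(\alpha)=0$.

Let us compute $\alpha^\flat$, using a bar for the projection $V \to W$ and ignoring
non-zero scalars. The component of highest $W$-degree of the first factor of $\alpha$ is
\[ t\,[\,\overline{\theta S_E}\,]\wedge t_*(\partial[B_1]/\theta), \]
of $W$-degree $n-5$. Using the basis $t,x,y$ of $H^0(\Sigma)$, that of the $j$th factor
of $\eta$ is $t\,\overline{xv_j}\wedge\overline{yv_j}$. By \eqref{online} the barred
terms multiply to a non-zero multiple of $[W]$. Therefore
\begin{equation} \label{flat}
 \alpha^\flat=c\,\partial[B_1]/\theta \quad \text{for some } c \in k^* .
\end{equation}

\medskip\noindent\emph{Step 3: a functional on the cokernel.} Put
\[ \beta=\partial[B_2]\wedge\frac{\partial[B_3]}{tw}. \]
Its coefficients lie in $H^0(K+A+3\Sigma)$, so \eqref{adjoint} and \eqref{three} give
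$\beta \in Z_{g-p-2}(V',K+L)$. For $\xi \in Z_{p-1}(V,2L)$ define
\[ \Lambda(\xi)=\tr_V(\xi\wedge t_*\beta). \]
Since $t_*\beta$ is a cycle, \eqref{trbd} shows that $\Lambda$ vanishes on
$\partial(\ext^pV\otimes V)$. For an arbitrary $\psi \in Z_{p-1}(V,K+L)$,
Lemma~\ref{lem_red} gives
\[ \Lambda(\theta w\,\psi)
   =\pm\tr_{V'}\big(\theta\,\psi^\flat\wedge\partial[B_2]\wedge\partial[B_3]\big)
   =\pm\tr_{V'}(\partial\Psi), \]
where $\Psi=\theta\,\psi^\flat\wedge\partial[B_2]\wedge[B_3]$. The coefficients of
$\Psi$ are sections of
\[ \Theta+(K+L-4\Sigma)+(K+A+2\Sigma)=K+2L' . \]
So this trace is zero by \eqref{trbd}. Thus $\Lambda$ vanishes on the image of $\mu_f$.

\medskip\noindent\emph{Step 4: the obstruction.} It remains to show that
$\Lambda(h\alpha) \neq 0$. By Lemma~\ref{lem_red} and \eqref{flat}, we have
$\Lambda(h\alpha)=\pm c\tr_{V'}(\Phi)$ with
\[ \Phi=\frac{h}{\theta w}\,\partial[B_1]\wedge\partial[B_2]\wedge\partial[B_3]. \]
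By \eqref{three}, the sets $X^{L'}_b$ with $0 \neq b \in B_1\cup B_2\cup B_3$ cover $X$.
For $b \in B_j$ we have $b\wedge\partial[B_j]=[B_j]\otimes b$. Hence
$c_\Phi(b_1,b_2,b_3)$ is zero if two of its arguments lie in the same $B_j$. If
$b_j \in B_j$ for $j=1,2,3$, it equals a fixed non-zero scalar times
\[ \Omega_h=\frac{h}{\theta w}\,\Omega . \]
As sections of $L'$, the elements of $B_1$, $B_2$, $B_3$ vanish on $C_\theta$, $D$,
$C_w$ respectively. So our cover refines the cover of $X$ by the complements of these
three curves. Up to a non-zero scalar, $\tr_{V'}(\Phi)$ is therefore the class of
$\Omega_h$, viewed as a \v{C}ech $2$-cocycle for this three-set cover.

This class is a global residue \cite{CCD}, \cite[Ch.\,5]{GH}. By the Mayer--Vietoris
sequence for $X=(X\setminus Z)\cup(X\setminus C_w)$, it is up to sign the image of the
class of $\Omega_h$ in the local cohomology group $H^2_Z(X,\omega_X)$. So it is, up to
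sign, the sum of the local residues of $\Omega_h$ at the points $z_1,z_2,z_3$ of
$C_\theta\cap D$. Near $z_i$, local equations $s_1,s_2$ of $C_\theta$ and $D$ are
coordinates, and $\Omega_h$ is a unit times $h\,ds_1\wedge ds_2/(s_1s_2)$, with $h$ read
in a local trivialization of $\Delta$. The residue at $z_i$ is thus non-zero if and only
if $h$ does not vanish at $z_i$. By assumption this holds for exactly one $i$, so
$\Lambda(h\alpha) \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a trinomial $\theta$ and a general $w \in H^0(A)$, the product $\theta w$ satisfies
the non-degeneracy conditions for all vertices and edges of $\Delta$. Adding a general
$v \in V$ does not affect these conditions. It also makes the curve smooth in the torus,
by Bertini's theorem, because $V$ contains a monomial. So resonant polynomials exist.

Now let $f$ be any resonant $\Delta$-non-degenerate polynomial, written as in
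\eqref{factor}. Let $h$ be a monomial whose exponent lies in the relative interior of
$\tau_1$. It vanishes at $z_2$ and $z_3$, but not at $z_1$. For general $\epsilon$,
Theorem~\ref{precise} gives $a_p(f)>a_p(f+\epsilon h) \geq a_p(f_{\mathrm{gen}})$.
\end{proof}

\section{The extent of non-constancy}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Take $\Delta=2\Theta+[0,m]\times[0,\gamma-10]$ with $m \geq \gamma$. Its height is
$\gamma$, and its width with respect to any other lattice direction is at least $m$. So
its lattice width is $\gamma$. As $\Delta$ is not a triangle, the gonality of a
$\Delta$-non-degenerate curve equals the lattice width \cite[Lem.\,6.2]{CCpencils}. The
range \eqref{range} is non-empty, so Theorem~\ref{main} applies.

\medskip\noindent (b) We have $P=(d-2)\Theta$, and by Pick's theorem \eqref{range}
becomes
\[ 9d-2 \ \leq \ p \ \leq \ g-21d+18 . \]
Fix such a $p$. For $0 \leq j \leq d-1$, let $\mathcal{F}_j$ be the set of
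$\Delta$-non-degenerate polynomials
\[ f=\theta_1\cdots\theta_j\,q+v, \]
where the $\theta_l$ are trinomials, $q \in H^0((d-j)\Theta)$ and $v \in V$. General
choices show, as in the proof of Theorem~\ref{main}, that
$\mathcal{F}_{d-1} \neq \emptyset$.

Given $f \in \mathcal{F}_j$ with $j \geq 1$, take $\theta=\theta_j$ in \eqref{factor}.
Since $d-j \geq 2$, there is a monomial $\chi$ whose exponent lies in the relative
interior of the edge of $(d-j+1)\Theta$ with inner normal $u_1$. Put
$h=\theta_1\cdots\theta_{j-1}\chi$. This section vanishes at $z_2$ and $z_3$. It does
not vanish at $z_1$, because $F_1$ has simple roots. For general $\epsilon$ we then have
$f+\epsilon h \in \mathcal{F}_{j-1}$, and $a_p(f+\epsilon h)<a_p(f)$ by
Theorem~\ref{precise}. Descending from $j=d-1$ to $j=0$ produces $d$ different values of
$a_p$.

By duality and the shape of the Hilbert function, $a_p-a_{g-1-p}$ depends only on $g$
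and $p$; see \cite[\S2]{CCDL}. So the conclusion also holds for
$21d-19 \leq p \leq g-9d+1$. The two ranges leave no gap, since $g \geq 42d-38$ for
$d \geq 3$.

\medskip\noindent (c) Let $\nu(m)$ be the number of non-empty lattice polygons of any
dimension in $[0,m]^2$. The edges of such a polygon have distinct directions and total
length at most $4m$, so there are $O(m^{2/3})$ of them. Hence $\log\nu(m)=o(m)$. The
bounding box of $2\Theta$ is a square of side $10$, so exactly $\nu(m-10)$ polygons in
$[0,m]^2$ have the form $2\Theta+P$. By Theorem~\ref{main}, the proportion in question
is at least $\nu(m-10)/\nu(m)$. Finally,
\[ \sum_{m=10}^{r}\log\frac{\nu(m)}{\nu(m-10)} \ \leq \ 10\log\nu(r) \ = \ o(r). \]
The terms of this sum are non-negative, so they tend to $0$ along a set of density one.
\end{proof}

\begin{remark}
The range in (b) is optimal up to a constant factor in the number of omitted entries.
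For $\Delta=d\Theta$ the polygon $\Delta^{(1)}=(d-1)\Theta+3\Sigma$ has $3d+6$ boundary
lattice points, so $\dim H^0(K+L)=g-3d-6$. By Green's vanishing theorem, the domain of
$\mu_f$ is then zero for $p \geq g-3d-5$. Hence $a_p$ is independent of $f$ for those
$p$, and by symmetry for $p \leq 3d+4$.
\end{remark}

\end{document}
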